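\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title{Kostant negative patterns via expectation values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creedon and Mazorchuk proved that a permutation is Kostant negative as
soon as one of its consecutive patterns is. We give an elementary proof,
valid for every parabolic subgroup of every Weyl group. It replaces
equivalences of categories by a computation in the zero weight space of
one finite dimensional module.
\end{abstract}

\maketitle

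\section{Introduction and description of results}\label{s1}

Let $\g$ be a complex semi-simple Lie algebra and $M$ a $\g$-module.
The enveloping algebra $U(\g)$ maps to the algebra $\mathcal{L}(M,M)$ of
linear operators on $M$ which are finite under the adjoint action of $\g$.
{\em Kostant's problem}, see \cite{Jo}, asks whether this map is onto.
According to the answer, $M$ is called {\em Kostant positive} or
{\em Kostant negative}. For $x$ in the Weyl group $W$, let $L_x$ be the
simple module with highest weight $x\cdot 0$.

It is natural to compare the answer for $\g$ with the answer for the
semi-simple subalgebra $\g_I$ attached to a set $I$ of simple roots.
We write $W_I$ for its Weyl group and $L^I_w$, where $w\in W_I$, for its
simple module with highest weight $w\cdot 0$. Extending \cite{Ma},
K{\aa}hrstr{\"o}m showed in \cite{Ka} that the answers for $L^I_w$ and
$L_{ww_0^Iw_0}$ agree, where $w_0^I$ and $w_0$ are the longest elements of
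$W_I$ and $W$. For $\mathfrak{sl}_k$, Creedon and Mazorchuk showed in
\cite{CM1} that a consecutive occurrence of the pattern $2143$ forces a
negative answer. They then proved the following, which is the main result
of \cite{CM2} and underlies their notion of a Kostant cuspidal permutation.
\vspace{2mm}

{\bf Theorem A.} {\em Suppose that $x\in S_k$ has $w\in S_n$ as a
consecutive pattern. If the $\mathfrak{sl}_n$-module $L_w$ is Kostant
negative, then so is the $\mathfrak{sl}_k$-module $L_x$.}
\vspace{2mm}

The argument in \cite{CM2} is brief because it quotes two substantial
results. One is the equivalence between category $\mathcal{O}$ and
Harish-Chandra bimodules from \cite{BG}. The other is
\cite[Theorem~37]{CMZ}, which identifies a Serre subquotient of the principal
block for $\g$ with the principal block for $\g_I$, compatibly with projective
functors. The latter relies, in turn, on twisting functors and
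Harish-Chandra bimodules.

The proof given here needs none of this. It uses the PBW theorem, the
Casimir element, representations of $\mathfrak{sl}_2$, and the textbook
formulae for translating Verma and simple modules inside a chamber. It also
does not depend on the type. We obtain Theorem~A, see Corollary~\ref{cor},
as a special case of the following statement, see Theorem~\ref{thm}.
\vspace{2mm}

{\bf Theorem B.} {\em Let $w\in W_I$ and let $y\in W$ be shortest in $yW_I$.
If $L^I_w$ is Kostant negative, then so is $L_{yw}$.}
\vspace{2mm}

The idea is as follows. For a finite dimensional module $V$, a homomorphism
$L(\mu)\to V\otimes L(\mu)$ is recorded by a single vector of $V$, its
{\em expectation value}. Once $V$ is fixed, only the weight spaces of
$L(\mu)$ close to the highest one matter. So we push $\mu$ far away from
the walls which do not come from $\g_I$. There, an expectation value for $\g_I$
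is also one for $\g$, and each simple reflection in $y$ transports it by an
explicit invertible matrix.

Several ingredients are borrowed. The description of expectation values in
Lemma~\ref{lem-ev} is due to Karolinsky, Stolin and Tarasov \cite{KST}.
The matrices are the dynamical Weyl group operators of \cite{TV,EV}, which
are closely related to Zhelobenko's operators \cite{Zh}. For Verma modules,
Lemma~\ref{lem-sl2} is their defining property. Translation goes back to
Jantzen \cite{Ja}, and the choice of $V$ in Subsection~\ref{s3.4} is as in
\cite{Ka}. The contribution of this note is to use these operators for
{\em simple} modules, see Lemma~\ref{lem-refl}, and to deduce Theorem~B from
this. All lemmata are proved in full.

\section{Preliminaries}\label{s2}

\subsection{Highest weight modules}\label{s2.1}

Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$ with simple roots
$\Pi$, and a $W$-invariant scalar product $(\cdot,\cdot)$ on weights. As usual,
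$z\cdot\mu=z(\mu+\rho)-\rho$, for $z\in W$. For $\alpha\in\Pi$, fix an
$\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,f_\alpha$. Let $\tau$ be the
automorphism of $U(\g)$ which swaps $e_\alpha$ with $-f_\alpha$ and is $-1$
on $\h$. The twist of a module $V$ by $\tau$ is denoted by $V^\tau$.

We write $\Delta(\mu)$ for the Verma module with highest weight $\mu$ and
$L(\mu)$ for its simple quotient. In any module $M$ with highest weight
$\mu$, we fix a generator $v_\mu$ and let $\pi:M\to\mathbb{C}$ be the linear
form with $\pi(v_\mu)=1$ which kills all other weight spaces. The
{\em depth} of a vector of weight $\mu-\gamma$ in $M$, or of weight
$-\gamma$ in $U(\n_-)$, is the height of $\gamma$.

A vector, possibly zero, is {\em singular} if $\n_+$ kills it. If $\xi$ is
singular of weight $\mu$ and $m=\mu(h_\alpha)+1$ is a positive integer, then
$f_\alpha^m\xi$ is singular of weight $s_\alpha\cdot\mu$. In particular,
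$f_\alpha^mv_\mu$ generates a copy of $\Delta(s_\alpha\cdot\mu)$ in
$\Delta(\mu)$, see \cite[Section~1.4]{Hu}.

For $I\subset\Pi$, let $\g=\fu_-\oplus\fl\oplus\fu_+$ be the parabolic
decomposition with Levi subalgebra $\fl=\g_I+\h$. Let $\varpi$ be the sum of
the fundamental weights for $\Pi\setminus I$. It is fixed by $W_I$ and extends
to a character of $\fl$. For $w\in W_I$, we view $L_w^I$ as the simple
$\fl$-module with highest weight $w\cdot 0$. As the center of $\fl$ acts
by scalars, this does not affect Kostant's problem.

\subsection{Translation}\label{s2.2}

Let $\nu$ be a dominant integral weight and $E=L(\nu)$. For
$M\in\mathcal{O}$, let $TM$ be the summand of $E\otimes M$ with the
generalized central character of $E$, and let $p:E\otimes M\to TM$ be the
natural projection. The functor $T$ is exact and, by
\cite[Sections~7.6--7.8]{Hu},
\begin{equation}\label{eq-T}
T\Delta(z\cdot 0)\cong\Delta(z\cdot\nu),\qquad
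TL(z\cdot 0)\cong L(z\cdot\nu),\qquad\text{for all } z\in W.
\end{equation}

\subsection{Kostant's problem and homomorphisms}\label{s2.3}

Let $V$ and $E$ be finite dimensional $\g$-modules. An invariant element
$b\in(V\otimes\mathrm{End}(E)\otimes U(\g))^{\g}$ acts as a homomorphism
\[
b_M:E\otimes M\to V\otimes E\otimes M,
\]
naturally in $M$. On the other hand,
\[
\mathrm{Hom}_\g(E\otimes M,V\otimes E\otimes M)=
(V\otimes\mathrm{End}(E)\otimes\mathcal{L}(M,M))^{\g}.
\]
Taking invariants is exact on locally finite $\g$-modules. Hence, if $M$ is
Kostant positive, every homomorphism $E\otimes M\to V\otimes E\otimes M$
has the form $b_M$.

\subsection{Expectation values}\label{s2.4}

Let $V$ be a finite dimensional $\g$-module with zero weight space $V_0$,
and let $M$ be a module with highest weight $\mu$. For $\xi\in V\otimes M$,
set $\ev{\xi}:=(1\otimes\pi)\xi$. The {\em expectation value} of a homomorphism
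$\phi:M\to V\otimes M$ is $\ev{\phi}:=\ev{\phi(v_\mu)}\in V_0$. It does not
depend on the scaling of $v_\mu$. Let $K_\mu$ be the annihilator in $U(\n_-)$
of $v_\mu\in L(\mu)$, and put
\[
B(\mu):=\{a\in V_0\,:\,K_\mu a=0\text{ and }\tau(K_\mu)a=0\}.
\]

\begin{lemma}[{\cite[Subsection~3.1]{KST}}]\label{lem-ev}
Taking expectation values gives bijections
\begin{enumerate}[$($a$)$]
\item\label{ev-a} from the singular vectors of weight $\mu$ in
$V\otimes L(\mu)$ onto $\{a\in V_0:\tau(K_\mu)a=0\}$;
\item\label{ev-b} from $\mathrm{Hom}_\g(L(\mu),V\otimes L(\mu))$ onto $B(\mu)$.
\end{enumerate}
The same holds with $\fl$ in place of $\g$.
\end{lemma}

\begin{proof}
The graded dual $L(\mu)^*$ is simple with lowest weight $-\mu$, so it is
isomorphic to $L(\mu)^\tau$. As an $\n_+$-module, it is therefore
$U(\n_+)/\tau(K_\mu)$, with generator $\pi$. A singular vector $\xi$ of
weight $\mu$ is the same as an $\n_+$-linear map $L(\mu)^*\to V$ which shifts
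weights by $\mu$. This map sends $\pi$ to $\ev{\xi}$, which proves \eqref{ev-a}.

Such a $\xi$ defines a homomorphism from $L(\mu)$ exactly when $X:=K_\mu\xi$
vanishes. Note that $X$ is a submodule, being the image of the maximal
submodule of $\Delta(\mu)$. As $\pi$ kills $\n_-L(\mu)$, we have
$(1\otimes\pi)X=K_\mu\ev{\xi}$. If this is zero, then the spaces
$(\eta\otimes1)X$, for $\eta\in V^*$, span a submodule of $L(\mu)$ contained
in $\ker\pi$, and so $X=0$. This proves \eqref{ev-b}. The argument for $\fl$ is
identical.
\end{proof}

\section{Propagation of Kostant negativity}\label{s3}

\subsection{Main result}\label{s3.1}

\begin{theorem}\label{thm}
Let $I\subset\Pi$ and $w\in W_I$. Let $y\in W$ be shortest in $yW_I$, that is,
$y(\alpha)>0$ for all $\alpha\in I$. If $L_{yw}$ is Kostant positive, then so
is $L^I_w$.
\end{theorem}

\begin{corollary}\label{cor}
Theorem~A holds.
\end{corollary}

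\begin{proof}
Suppose that $x(i+1),\dots,x(i+n)$ are in the same relative order as
$w(1),\dots,w(n)$. Identify $S_n$ with the parabolic subgroup $W_I\subset S_k$
which permutes $i+1,\dots,i+n$, so that $\g_I\cong\mathfrak{sl}_n$. Then
$y:=xw^{-1}$ is increasing on $\{i+1,\dots,i+n\}$, and Theorem~\ref{thm} applies.
\end{proof}

In the next two subsections, $V$ is a fixed finite dimensional $\g$-module.
We choose an integer $d\geq0$ such that all weights of $V$ in the root lattice
have height between $-d$ and $d$.

\subsection{From the Levi subalgebra to $\g$}\label{s3.2}

\begin{lemma}\label{lem-levi}
Let $w\in W_I$ and let $\phi:L^I_w\to V\otimes L^I_w$ be a homomorphism of
$\fl$-modules. Then $\ev{\phi}\in B(w\cdot t\varpi)$, for all large integers $t$.
\end{lemma}

\begin{proof}
Put $\mu=w\cdot t\varpi=w\cdot0+t\varpi$. Let $K$ be the annihilator in
$U(\n_-\cap\fl)$ of the generator of $L_w^I$. The module
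\[
M=U(\g)\otimes_{U(\fl\oplus\fu_+)}(L_w^I\otimes\mathbb{C}_{t\varpi})
\cong U(\n_-)/U(\n_-)K
\]
has highest weight $\mu$. Suppose that the kernel of $M\to L(\mu)$ has a
non-zero vector of depth at most $d$. One of least depth is singular, say of
weight $\mu-\gamma$. The kernel meets the simple $\fl$-module
$L_w^I\otimes\mathbb{C}_{t\varpi}$ trivially, so $(\varpi,\gamma)>0$.
Comparing eigenvalues of the Casimir element, we get
\[
2(w\rho,\gamma)+2t(\varpi,\gamma)=(\gamma,\gamma).
\]
There are only finitely many possible $\gamma$, so this fails for large $t$.

For such $t$, all elements of $K_\mu$ of depth at most $d$ thus lie in
$U(\n_-)K$. By Lemma~\ref{lem-ev} for $\fl$, they and their $\tau$-images
kill $\ev{\phi}$. Elements of greater depth and their $\tau$-images kill
all of $V_0$.
\end{proof}

\subsection{Simple reflections}\label{s3.3}

Fix $\alpha\in\Pi$ and write $e,f,s$ for $e_\alpha,f_\alpha,s_\alpha$.
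For an integer $m>d$, consider the operator
\[
A_\alpha(m):=1+\sum_{j=1}^{d}\frac{(-1)^j}{(j!)^2}\,\frac{m}{m-j}\,f^je^j
\quad\text{ on } V_0.
\]
Its determinant is a rational function of $m$ with value $1$ at $m=0$.
Hence {\em $A_\alpha(m)$ is invertible for all large $m$}. Moreover,
$f^je^j=e^jf^j$ on $V_0$: on the zero weight line of a simple finite
dimensional $\mathfrak{sl}_2$-module, both act by the same scalar, since the
module is isomorphic to its $\tau$-twist. Hence {\em $A_\alpha(m)$ is the same for
$V$ and for $V^\tau$}.

In the next two lemmata, $\mu$ is a weight for which $m:=\mu(h_\alpha)+1$ is
an integer greater than $d$.

\begin{lemma}\label{lem-sl2}
Let $M$ be a module with highest weight $\mu$ in which $f^mv_\mu\neq0$, and let
$M'$ be the submodule with highest weight generator $f^mv_\mu$. If
$\xi\in V\otimes M$ is singular of weight $\mu$, then $f^m\xi$ lies in
$V\otimes M'$ and, as an element of this module, satisfies
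$\ev{f^m\xi}=A_\alpha(m)\ev{\xi}$.
\end{lemma}

\begin{proof}
Our $\mathfrak{sl}_2$ acts finitely on the generator of $M/M'$, hence locally
finitely on $V\otimes(M/M')$. The image of $\xi$ there is killed by $e$ and
has $h_\alpha$-weight $m-1$, so it is killed by $f^m$. Thus
$f^m\xi\in V\otimes M'$.

Let $\sum_{j=0}^da_j\otimes f^jv_\mu$ be the component of $\xi$ in
$V\otimes\mathbb{C}[f]v_\mu$, so that $a_0=\ev{\xi}$. From $e\xi=0$ we get
$ea_{j-1}+j(m-j)a_j=0$, that is,
\[
a_j=\frac{(-1)^j\,e^ja_0}{j!\,(m-1)(m-2)\cdots(m-j)}.
\]
The coefficient at $f^mv_\mu$ in $f^m\xi$ is therefore
$\sum_j\binom{m}{j}f^ja_j=A_\alpha(m)a_0$.
\end{proof}

\begin{lemma}\label{lem-refl}
We have $A_\alpha(m)B(\mu)\subset B(s\cdot\mu)$.
\end{lemma}

\begin{proof}
Let $M$ be the quotient of $\Delta(\mu)$ by the submodule $J$ generated by all
vectors of depth at most $d$ in the kernel of $\Delta(\mu)\to L(\mu)$.
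Then $M\to L(\mu)$ is bijective in depths up to $d$. These vectors span an
$\n_+$-stable space, so they generate $J$ over $U(\n_-)$. None of them has
weight in $\mu-\mathbb{Z}\alpha$, because $f^jv_\mu\neq0$ in $L(\mu)$, for
$j\leq d<m$. So $J$ has no such weight either, and $f^mv_\mu\neq0$ in $M$.

Let $a\in B(\mu)$. By Lemma~\ref{lem-ev}\eqref{ev-a}, we have $a=\ev{\xi}$,
for a singular vector $\xi\in V\otimes L(\mu)$ of weight $\mu$. The weight
spaces of $V\otimes L(\mu)$ for weights $\geq\mu$ involve only depths up to
$d$, so $\xi$ lifts to a singular vector of $V\otimes M$. Apply
Lemma~\ref{lem-sl2} to this lift and then project $M'$ onto $L(s\cdot\mu)$.
We obtain a singular vector of weight $s\cdot\mu$ in $V\otimes L(s\cdot\mu)$
with expectation value $A_\alpha(m)a$. Hence
$\tau(K_{s\cdot\mu})A_\alpha(m)a=0$, by Lemma~\ref{lem-ev}\eqref{ev-a}.

Replacing $V$ by $V^\tau$ changes neither $B(\mu)$ nor $A_\alpha(m)$, and turns
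this conclusion into $K_{s\cdot\mu}A_\alpha(m)a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{s3.4}

Put $N=L^I_w$. The $\fl$-module $\mathcal{L}(N,N)$ is a sum of simple finite
dimensional submodules. Let $F$ be one of them. We have to show that $F$ lies
in the image of $U(\fl)$.

{\bf Step 1: the choice of $V$.}
The highest weight $\kappa$ of $F^*$ is a difference of weights of $N$, so it is
in the root lattice. Let $V$ be the simple finite dimensional $\g$-module with
extremal weight $\kappa$. For $\alpha\in I$, the weight $\kappa+\alpha$ is
longer than $\kappa$, so $e_\alpha$ kills $V_\kappa$. Thus $V_\kappa$
generates a copy of the $\fl$-module $F^*$. The canonical element of
$F^*\otimes F$ now gives an $\fl$-homomorphism
\[
\phi:N\to F^*\otimes N\subset V\otimes N.
\]
It suffices to show that $\phi$ is the action of an element of
$V\otimes U(\fl)$. Put $a=\ev{\phi}$.

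{\bf Step 2: from $w$ to $yw$.}
Take a reduced expression $y=s_r\cdots s_1$, where $s_j=s_{\alpha_j}$, and put
$x_j=s_j\cdots s_1w$. Thus $x_0=w$ and $x_r=yw$. The roots
$\beta_j=s_1\cdots s_{j-1}(\alpha_j)$ are the positive roots which $y$ makes
negative, so they are not roots of $\fl$. Hence $(\varpi,\beta_j)>0$ and
$w^{-1}\beta_j>0$. For every integer $t\geq0$, this gives
\begin{equation}\label{eq-m}
m_j:=(x_{j-1}\cdot t\varpi)(h_{\alpha_j})+1
=t(\varpi,\beta_j^\vee)+(\rho,w^{-1}\beta_j^\vee)>t.
\end{equation}
Fix $t\geq d$ so large that Lemma~\ref{lem-levi} applies and all
$A_j:=A_{\alpha_j}(m_j)$ are invertible. Put $\nu=t\varpi$ and take $E$, $T$
and $p$ as in Subsection~\ref{s2.2}. By Lemmata~\ref{lem-levi} and
\ref{lem-refl}, we have $A_r\cdots A_1a\in B(yw\cdot\nu)$. So, by
Lemma~\ref{lem-ev}\eqref{ev-b} and \eqref{eq-T}, there is a homomorphism
\[
\phi':TL_{yw}\to V\otimes TL_{yw}\quad\text{ with }\quad
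\ev{\phi'}=A_r\cdots A_1a.
\]

{\bf Step 3: from $yw$ back to $w$.}
Extend $\phi'$ by zero to $E\otimes L_{yw}$. As $L_{yw}$ is Kostant positive,
Subsection~\ref{s2.3} shows that this extension is the action of some
\[
b=\sum_ic_i\otimes g_i\otimes u_i\in(V\otimes\mathrm{End}(E)\otimes U(\g))^\g.
\]
The homomorphisms $\psi_M:=(1\otimes p)\,b_M|_{TM}:TM\to V\otimes TM$ are natural
in $M\in\mathcal{O}$, and $\psi_{L_{yw}}=\phi'$. Write $\psi_j$ for $\psi_M$ with
$M=\Delta(x_j\cdot0)$. By naturality, $\psi_r$ induces $\phi'$, so
$\ev{\psi_r}=\ev{\phi'}$.

By \eqref{eq-m} for $t=0$, there is an embedding
$\Delta(x_j\cdot0)\hookrightarrow\Delta(x_{j-1}\cdot0)$. The functor $T$ turns
it into an embedding $\Delta(x_j\cdot\nu)\hookrightarrow\Delta(x_{j-1}\cdot\nu)$.
For weight reasons, its image is generated by
$f_{\alpha_j}^{m_j}v_{x_{j-1}\cdot\nu}$. By naturality, $\psi_j$ is the
restriction of $\psi_{j-1}$, so Lemma~\ref{lem-sl2} gives
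$\ev{\psi_j}=A_j\ev{\psi_{j-1}}$. Altogether,
\[
A_r\cdots A_1\ev{\psi_0}=\ev{\phi'}=A_r\cdots A_1a,
\quad\text{ whence }\quad \ev{\psi_0}=a.
\]

{\bf Step 4: projection to $U(\fl)$.}
The vector $v_\nu\otimes v_{w\cdot0}$ spans the weight space of
$E\otimes\Delta(w\cdot0)$ for the weight $\nu+w\cdot0=w\cdot\nu$. So it is the
generator of $T\Delta(w\cdot0)$, and
\[
a=\ev{\psi_0}=\sum_i\pi(g_iv_\nu)\,\pi(u_iv_{w\cdot0})\,c_i.
\]
Let $u\mapsto\bar u$ be the projection of $U(\g)$ onto $U(\fl)$ along
$\fu_-U(\g)+U(\g)\fu_+$. It commutes with the adjoint action of $\fl$ and does
not change $\pi(uv_{w\cdot0})$. The linear form $g\mapsto\pi(gv_\nu)$ on
$\mathrm{End}(E)$ is $\fl$-invariant, since $\mathbb{C}v_\nu$ and $\ker\pi$ are
complementary $\fl$-submodules of $E$. Consequently,
\[
\bar b:=\sum_i\pi(g_iv_\nu)\,c_i\otimes\bar u_i\in V\otimes U(\fl)
\]
is $\fl$-invariant, and it acts as an $\fl$-homomorphism $N\to V\otimes N$
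with expectation value $a$. By Lemma~\ref{lem-ev} for $\fl$, this
homomorphism is $\phi$. This proves Theorem~\ref{thm}.\qed

\end{document}
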